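\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\Box$\bigskip}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\E{\mathsf{E}}
\def\s{\mathsf{s}}
\def\la{\lambda}
\def\eps{\varepsilon}

\title{Bi--Sidon subsets of prime fields and low--energy decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that every set of $n$ residues modulo a prime has a subset of size $n^{1/3+1/66-o(1)}$ which is Sidon for both addition and multiplication. This solves a problem of Pach and Zakharov. We also show that no exponent greater than $1/2-1/66$ is admissible, so the square root bound expected over $\R$ is false in prime fields. Both proofs use decompositions of Balog--Wooley type. Finally, we lower the upper bound for the exponent in the Klurman--Pohoata problem from $2/3$ to $3/5$.
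}

\section{Introduction}

A subset $S$ of an abelian group is a {\it Sidon set} if the equation
$$
a+b=c+d\,,\qquad a,b,c,d\in S\,,
$$
forces $\{a,b\}=\{c,d\}$. A subset of a field is {\it bi--Sidon} if the equations $a+b=c+d$ and $ab=cd$ both have this property. Let $\s(A)$ be the size of the largest bi--Sidon subset of a finite set $A$.

By a theorem of Koml\'os, Sulyok and Szemer\'edi \cite{KSS}, any $n$ real numbers contain $\gg n^{1/2}$ numbers which form a Sidon set for one prescribed operation. For the two operations together, random selection gives only $\s(A)\gg |A|^{1/3}$, and Ruzsa \cite{Ruzsa} asked for the true order. The exponent $1/3$ was first exceeded by Pach and Zakharov \cite{PZ}.

\begin{theorem}[Pach--Zakharov]\label{t:PZ}
If $A\subset\R$, then $\s(A)\ge |A|^{1/3+7/78-o(1)}$. If $A\subseteq \F_p$ and $|A|\le p^{5/8}$, then $\s(A)\ge |A|^{2/5-o(1)}$. If $A\subseteq\F_p$ and $|A|\le p^{1-\eps}$, then $\s(A)\gg |A|^{1/3+\delta}$ for some $\delta=\delta(\eps)>0$.
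\end{theorem}

They suggested that the correct exponent over $\R$ is $1/2$. They also posed the problem of deciding whether the last assertion holds with an absolute $\delta>0$ and with no restriction on $|A|$. Their method needs a subset of small energy, and for $A=\F_p$ it gives no more than $p^{1/3}$. Our main result solves this problem and shows that in prime fields the exponent lies strictly between $1/3$ and $1/2$.

\begin{theorem}\label{t:main}
For every prime $p$ and every $A\subseteq\F_p$ with $|A|\ge2$,
\begin{equation}\label{f:lower}
\s(A)\gg |A|^{\frac13+\frac1{66}}(\log|A|)^{-3/2}\,.
\end{equation}
On the other hand, for every $n\ge3$ there are a prime $p$ and a set $A\subseteq\F_p$ with $|A|=n$ and
\begin{equation}\label{f:upper}
\s(A)\ll n^{\frac12-\frac1{66}}(\log n)^{O(1)}\,.
\end{equation}
\end{theorem}

The new ingredient in (\ref{f:lower}) is a construction from fractions of small height, which handles large sets. In particular, it gives a bi--Sidon subset of $\F_p$ of size $p^{3/8-o(1)}$.

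\begin{theorem}\label{t:large}
Let $A\subseteq\F_p^*$ and $|A|=\alpha(p-1)\ge p^{4/5}$. Then
$$
\s(A)\gg \alpha^{2/3}p^{3/8}(\log p)^{-3/2}\,.
$$
\end{theorem}

The examples in (\ref{f:upper}) are random. Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS} showed that the largest Sidon subset of a random $n$--element subset of $\{1,\dots,N\}$ has size $N^{1/3+o(1)}$ for $N^{1/3}\le n\le N^{2/3}$, and size $n^{1/2+o(1)}$ for larger $n$. For bi--Sidon sets the first regime continues past the exponent $2/3$.

\begin{theorem}\label{t:random}
Let $A$ contain each element of $\F_p^*$ independently with probability $p^{-5/16}$. Then $\s(A)\le p^{1/3}(\log p)^{O(1)}$ with probability $1-o(1)$.
\end{theorem}

Balog and Wooley \cite{BW} split a set into a part of small additive energy and a part of small multiplicative energy. Shkredov \cite{Sh} strengthened this over $\R$ by controlling, for each $\tau$, the number of differences and ratios with at least $\tau$ representations. His idea is the basis of our proof of Theorem \ref{t:random}. If a set has many popular values for one operation, then it has a piece in which every point has many representations. An incidence bound shows that this piece has few popular values for the other operation. One removes such pieces in turn and reassembles them by a triangle inequality.

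We apply the triangle inequality to the functions which give the representations, and then use the representation twice. Let $\E^+_{>\tau}$ and $\E^\times_{>\tau}$ denote the contributions to the energies of the values with more than $\tau$ representations.

\begin{theorem}\label{t:popular}
Let $A\subseteq\F_p^*$, $|A|\ge p^{1/2}$ and $\tau^3\ge |A|^4p^{-9/10}$. Then $A$ has a partition $A=B\sqcup C$ with
$$
\max\{\E^+_{>\tau}(B),\,\E^\times_{>\tau}(C)\}\ll |A|^4\tau^{-8/5}(\log p)^{O(1)}\,.
$$
\end{theorem}

Bounds for very popular values were used earlier in \cite{Sh_Sidon} and \cite{JM} to find large sets of Sidon type. Here they serve to show that large bi--Sidon sets are rare.

Our last result concerns integers. Klurman and Pohoata asked how large a subset can be found which is Sidon for {\it at least one} of the operations. More generally, call $S$ a $B_h$ set if a sum (or product) of $h$ elements of $S$ determines these elements up to order. Let $\Lambda_h$ be the supremum of all $\eta$ such that every finite $A\subset\N$ has an additive or a multiplicative $B_h$ subset of size $\gg_{h,\eta}|A|^\eta$. Jing and Mudgal \cite{JM} asked for the value of $\Lambda_h$. The best upper bounds known to us are $\Lambda_2\le2/3$, due to Green--Peluse (unpublished), Roche-Newton--Warren \cite{RW} and Shkredov \cite{Sh_Sidon}, and the bounds of \cite{JM}, which exceed $1/2$ for every $h$.

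\begin{theorem}\label{t:KP}
One has $\Lambda_h\le\frac{h^2+2h-2}{3h^2-2}$ for even $h\ge 2$ and $\Lambda_h\le\frac{h+2}{3h}$ for odd $h\ge3$. In particular, $\Lambda_2\le3/5$ and $\limsup_{h\to\infty}\Lambda_h\le1/3$.
\end{theorem}

The decompositions are obtained in section \ref{sec:dec}. Sections \ref{sec:lower} and \ref{sec:upper} contain the two halves of Theorem \ref{t:main}, and the Appendix contains Theorem \ref{t:KP}.

\section{Notation}

Throughout, $p$ is a prime. We assume that it is large, since for bounded $p$ our estimates are trivial. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute, except in the Appendix, where they depend on $h$. The relation $X\lesssim Y$ means $X\ll Y(\log p)^{O(1)}$. Logarithms are natural. A set is identified with its indicator function.

For $V\subseteq\F_p^*$ let $r^+_V(d)$ and $r_V^\times(\la)$ be the numbers of pairs $(x,y)\in V^2$ with $x-y=d$ and with $x/y=\la$. For $\circ\in\{+,\times\}$ put
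$$
\E^\circ(V)=\sum_z r_V^\circ(z)^2\,,\qquad
\E^\circ_{>\tau}(V)=\sum_{z\,:\,r^\circ_V(z)>\tau} r_V^\circ(z)^2\,.
$$
For $X,Y\subseteq\F_p$, $\la\in\F_p^*$ and $t\in\F_p$ put
$$
\nu_{X,Y}(\la,t)=|\{(x,y)\in X\times Y~:~y=\la x+t\}|\,.
$$
Thus $\sum_t\nu_{X,Y}(\la,t)=|X||Y|$ for each $\la$.

If $\mathcal H$ is a hypergraph, then $e(\mathcal H)$ is the number of its edges and $\Delta_j(\mathcal H)$ is the largest number of edges containing a given set of $j$ vertices. A set of vertices is {\it independent} if it contains no edge.

\section{Preliminaries}

We use the Szemer\'edi--Trotter theorem in prime fields, see Lewko \cite{Lewko} and Miao--Xie \cite{MX}.

\begin{theorem}\label{t:ST}
The number of incidences between $m$ points and $k$ lines in $\F_p^2$ is $O((mk)^{2/3}+m+k+mk/p)$.
\end{theorem}

\begin{lemma}\label{l:rich}
There is an absolute constant $c_0\ge1$ with the following property. Let $X,Y\subseteq\F_p$, $m=|X||Y|$, $\nu=\nu_{X,Y}$ and $\Delta\ge c_0(1+m/p)$. Then
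$$
\sum_{(\la,t)\,:\,\nu\ge\Delta}\nu^2\ll \frac{m^2}{\Delta}
\qquad\mbox{and}\qquad
\sum_{(\la,t)\,:\,\nu\ge\Delta}\nu^3\lesssim m^2\,.
$$
\end{lemma}
\begin{proof}
Suppose that $k\geq 1$ lines have $\nu\ge\Delta$. For large $c_0$ the last two terms in Theorem \ref{t:ST} contribute at most $k\Delta/2$, so $k\ll m^2\Delta^{-3}+m\Delta^{-1}$. The slopes are nonzero, hence $\Delta\le\min\{|X|,|Y|\}$ and $k\ll m^2\Delta^{-3}$. Apply this to $\Delta,2\Delta,4\Delta,\dots$ and sum.
\end{proof}

The next lemma is a form of Ruzsa's projection trick, compare \cite{PZ}.

\begin{lemma}\label{l:hash}
Let $X\subset\Z$ be finite and let $\ell$ be a prime. There is a random pair $(X_0,\phi)$, with $X_0\subseteq X$ and $\phi:X\to\F_\ell^2$, such that

$(1)$ each $x\in X$ lies in $X_0$ with probability $1/4$;

$(2)$ for $x\ne y$ the event $\phi(x)=\phi(y)$ has probability $\ell^{-2}$;

$(3)$ if $a,b,c,d\in X_0$ and $a+b=c+d$, then $\phi(a)+\phi(b)=\phi(c)+\phi(d)$.
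\end{lemma}
\begin{proof}
Choose $\theta_1,\theta_2,\eta_1,\eta_2\in[0,1)$ uniformly and independently, and let $\xi_i(x)\in[0,\ell)$ be $\ell$ times the fractional part of $\theta_ix+\eta_i$. For $x\neq y$ the values $\xi_i(x),\xi_i(y)$ are uniform and independent. Put $\phi(x)=(\lfloor\xi_1(x)\rfloor,\lfloor\xi_2(x)\rfloor)$, and let $X_0$ consist of those $x$ for which both $\xi_i(x)$ have fractional part less than $1/2$. This gives (1) and (2). In (3) we have $\xi_i(a)+\xi_i(b)-\xi_i(c)-\xi_i(d)\in\ell\Z$. The same combination of the fractional parts is an integer in $(-1,1)$, so it vanishes.
\end{proof}

For odd $\ell$ the parabola $\Pi_0=\{(t,t^2)~:~t\in\F_\ell\}$ is a Sidon set. Let $\Pi$ be its image under a uniformly random invertible affine map of $\F_\ell^2$. A given point lies on $\Pi$ with probability $1/\ell$. By \cite[Section 3]{PZ}, three given distinct points lie on $\Pi$ with probability at most $\ell^{-3}$, and four with probability at most $4\ell^{-4}$. The following lemma is the argument of \cite{PZ}, written out for $\F_p$.

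\begin{lemma}\label{l:energy}
Let $A\subseteq\F_p^*$, $|A|=n$, and let $E\ge n^{5/2}$ satisfy $\min\{\E^+(A),\E^\times(A)\}\le E$. Then $\s(A)\gg(n^4/E)^{1/3}$.
\end{lemma}
\begin{proof}
Cut each of the cyclic groups $\F_p$ and $\F_p^*$ into three equal arcs. Some $X\subseteq A$ with $|X|\ge n/9$ lies in one arc of each group. For either operation we may then regard $X$ as a set of integers with the same solutions of the Sidon equation.

Let $\circ$ be an operation with $\E^\circ(A)\le E$. Apply Lemma \ref{l:hash} for the other operation, with a prime $\ell\in[8\sqrt n,16\sqrt n]$. Let $X_1$ be the set of $x\in X_0$ which share the value $\phi(x)$ with no other element of $X$. Its expected size is at least $|X|(1/4-n/\ell^2)\ge n/45$. Fix $(X_0,\phi)$ with $|X_1|\ge n/45$.

Put $\rho=\frac1{20}(n/E)^{1/3}$, so that $\rho\ell\le1$. Form $S$ by keeping each $x\in X_1$ with $\phi(x)\in\Pi$ independently with probability $\rho\ell$. Then $S$ is Sidon for the other operation, and its expected size is at least $\rho n/45$. A nontrivial solution for $\circ$ in $X$ has four distinct entries or is a three--term progression. So the expected number of sets of entries of such solutions inside $S$ is at most $4\rho^4E+\rho^3n^2\le\rho n/300$. Delete one element from each.
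\end{proof}

Finally, we need the container lemma of Balogh, Morris and Samotij \cite[Proposition 3.1]{BMS}.

\begin{theorem}\label{t:cont}
For every $K>0$ there is $\delta>0$ with the following property. Let $\mathcal H$ be a nonempty $4$--uniform hypergraph on a set $V$ of size $v$, let $k<v$ be a positive integer, and suppose that
\begin{equation}\label{f:deg}
\Delta_j(\mathcal H)\le K\left(\frac kv\right)^{j-1}\frac{e(\mathcal H)}v\,,\qquad j=1,2,3,4\,.
\end{equation}
Then there is a map $T\mapsto f(T)\subseteq V$ with $|f(T)|\le(1-\delta)v$ such that every independent set $I$ has a subset $T$ with $|T|\le3k$ and $I\subseteq T\cup f(T)$.
\end{theorem}

\section{Two decompositions}\label{sec:dec}

The lower bound needs a decomposition for the ordinary energies which is valid for sets of all sizes. Estimates of this kind in finite fields appear in \cite{BW}, \cite{RSS} and \cite{RSW}. In the proof below each removed piece is a single point, and no logarithms are lost.

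\begin{proposition}\label{p:BW}
Every $A\subseteq\F_p^*$ with $|A|=n$ has a partition $A=B\sqcup C$ with
$$
\max\{\E^+(B),\E^\times(C)\}\ll n^{11/4}+n^{7/2}p^{-1/2}\,.
$$
\end{proposition}
\begin{proof}
For a nonempty $V\subseteq A$ consider the matrices, indexed by $a,b\in V$,
$$
K^+(a,b)=r_V^+(a-b)=\sum_sV(a+s)V(b+s)\,,
$$
$$
K^\times(a,b)=r_V^\times(a/b)=\sum_\la V(\la a)V(\la b)\,.
$$
Both are positive semidefinite. Put $T(V)={\rm tr}(K^+K^\times)$ and note that $T(V)\le T(A)$. Let $h^\circ$ be the vector of row sums of $K^\circ$. Its entries add up to $\E^\circ(V)$, so by the Cauchy--Schwarz inequality $K^\circ-h^\circ(h^\circ)^{\top}/\E^\circ(V)$ is positive semidefinite. The trace of a product of two positive semidefinite matrices is nonnegative, and therefore
$$
T(V)\ge\frac{\langle h^+,h^\times\rangle}{\E^\times(V)}\cdot\frac{\langle h^+,h^\times\rangle}{\E^+(V)}\ge\min_x h^+(x)\cdot\min_x h^\times(x)\,.
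$$
Thus some $x\in V$ has $h^+(x)\le T(A)^{1/2}$ or $h^\times(x)\le T(A)^{1/2}$. Move $x$ from $V$ to $B$ in the first case and to $C$ otherwise. Start with $V=A$ and continue until $V$ is empty.

The number $h^+(x)$ counts the solutions of $a+b=c+d$ in the current set $V$ with $x$ in a prescribed position. Assigning each solution in $B$ to the entry which was moved first, we get $\E^+(B)\le4nT(A)^{1/2}$. The same bound holds for $\E^\times(C)$.

To estimate $T(A)$, let $j(s,\la)$ be the number of $a\in A$ with $a+s\in A$ and $\la a\in A$. Then
$$
T(A)=\sum_{s,\la}j(s,\la)^2\,,\qquad \sum_{s,\la}j(s,\la)=n^3\,,\qquad j(s,\la)\le\nu_{A,A}(\la,-\la s)\,.
$$
Hence for any $\Delta>0$
\begin{equation}\label{f:T}
T(A)\le\Delta n^3+\sum_{\nu_{A,A}\ge\Delta}\nu_{A,A}^2\,.
\end{equation}
Lemma \ref{l:rich} with $\Delta=c_0(n^{1/2}+n^2/p)$ gives $T(A)\ll n^{7/2}+n^5/p$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{t:popular}.}
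Write $n=|A|$. We may suppose that $\tau<n$, since otherwise both quantities vanish. Put
$$
L=n/\tau\,,\qquad W=n^{2/5}L^{8/5}\,,\qquad M=n^2W=n^4\tau^{-8/5}\,.
$$

Start with $B_1=A$. If $\E^+_{>\tau}(B_j)\le M$, then stop and put $B=B_j$, $C=A\setminus B$. Otherwise let $f_j(d)$ equal $r^+_{B_j}(d)$ when this exceeds $\tau$, and $0$ elsewhere. Then $M_j:=\|f_j\|_2^2>M$ and $\|f_j\|_1\le M_j/\tau$. The values of
$$
h_j(x)=\sum_df_j(d)B_j(x+d)
$$
on $B_j$ add up to $M_j$. Hence for some $i$ the $i$-th largest of them is at least $M_j/(i(1+\log n))$. In other words, there are $\theta_j>0$ and a nonempty $C_j\subseteq B_j$ such that $h_j\ge\theta_j$ on $C_j$ and $M_j\lesssim\theta_j|C_j|$. Put $B_{j+1}=B_j\setminus C_j$ and continue.

At the end $\E^+_{>\tau}(B)\le M$ and $C=\bigsqcup_jC_j$. The function $F=\sum_jf_j/\theta_j$ satisfies
\begin{equation}\label{f:repr}
\sum_dF(d)A(x+d)\ge1\qquad\mbox{for all }x\in C\,,
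\end{equation}
and the triangle inequality gives
\begin{equation}\label{f:norms}
\|F\|_1\lesssim\sum_j\frac{|C_j|}\tau\le L\,,\qquad
\|F\|_2\lesssim\sum_j\frac{|C_j|}{M_j^{1/2}}\le W^{-1/2}\,.
\end{equation}
The values $F(d)\le1/(2n)$ contribute at most $1/2$ to (\ref{f:repr}). The other $d$ fall into $O(\log p)$ dyadic classes $D_\eta=\{d~:~\eta<F(d)\le2\eta\}$.

Let $g(\la)$ equal $r^\times_C(\la)$ when this exceeds $\tau$, and $0$ elsewhere. We have to bound
$$
G:=\E^\times_{>\tau}(C)=\|g\|_2^2=\sum_\la g(\la)\,|\{x\in C~:~\la x\in C\}|\,.
$$
Apply (\ref{f:repr}) both to $x$ and to $\la x$. If $a=x+d$ and $a'=\la x+d'$, then $a'-\la a=d'-\la d$, and $x$ is determined by $a$ and $d$. So for some pair of classes $D=D_\eta$, $D'=D_{\eta'}$ we have
\begin{equation}\label{f:G}
G\lesssim\zeta\sum_{\la,t}g(\la)\,\nu(\la,t)\,\nu'(\la,t)\,,
\end{equation}
where $\zeta=\eta\eta'$, $\nu=\nu_{A,A}$ and $\nu'=\nu_{D,D'}$. Put $Z=|D||D'|$. By (\ref{f:norms}) we have $\zeta Z\lesssim L^2$ and $\zeta^2Z\lesssim W^{-2}$, whence
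\begin{equation}\label{f:Z}
\zeta Z^{2/3}\lesssim L^{2/3}W^{-2/3}\,,\qquad \zeta Z^{5/6}\lesssim L^{4/3}W^{-1/3}\,.
\end{equation}

The lines with $\nu<2c_0n^2/p$ or $\nu'<2c_0Z/p$ contribute to (\ref{f:G}) an amount
$$
\lesssim\frac{\zeta Zn^2}p\,\|g\|_1\lesssim\frac{L^2n^2}p\cdot\frac G\tau=\frac{n^4}{p\tau^3}\,G\le p^{-1/10}G\,,
$$
so they can be discarded. Since $n^2\ge p$, Lemma \ref{l:rich} gives $\sum\nu^3\lesssim n^4$ over the remaining lines. We split them according to the size of $\nu'$. Over those with $\nu'<2c_0$ we have
$$
\sum(g\nu')^{3/2}\ll Z\sum_\la g(\la)^{3/2}\le ZG\tau^{-1/2}\,.
$$
On the others $\nu'\ge c_0(1+Z/p)$, so H\"older's inequality and Lemma \ref{l:rich} give
$$
\sum(g\nu')^{3/2}\le\Big(\sum g^2\nu'\Big)^{3/4}\Big(\sum\nu'^3\Big)^{1/4}\lesssim(GZ)^{3/4}Z^{1/2}\,.
$$
Now apply H\"older's inequality with exponents $3$ and $3/2$ to (\ref{f:G}). We obtain
$$
G\lesssim n^{4/3}\left(\zeta Z^{2/3}G^{2/3}\tau^{-1/3}+\zeta Z^{5/6}G^{1/2}\right).
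$$
Together with (\ref{f:Z}) this yields
$$
G\lesssim n^3L^3W^{-2}+n^{8/3}L^{8/3}W^{-2/3}=n^{11/5}L^{-1/5}+M\le2M\,.
$$
\hfill$\Box$

\section{The proof of Theorem \ref{t:large} and of the lower bound}\label{sec:lower}

Put $X=(p/2)^{1/4}$ and let $P$ be the set of primes in $(2X/3,X]$. Then $N:=|P|\gg p^{1/4}/\log p$. For fractions $a/b$ with $a,b\in P$, both Sidon equations lift from $\F_p$ to the rationals. The multiplicative one becomes a condition on $4$--cycles, as in the work of Erd\H{o}s \cite{Erdos}, and the additive one becomes a condition on each denominator separately.

\begin{lemma}\label{l:farey}
Let $P=P'\sqcup P''$ and $\Gamma\subseteq P'\times P''$. Suppose that

$(1)$ the sign of $a-b$ is the same for all $(a,b)\in\Gamma$;

$(2)$ the bipartite graph $\Gamma$ has no $4$--cycle;

$(3)$ for every $b$ the set $\{a~:~(a,b)\in\Gamma\}$ is a Sidon set of integers.

\noindent Then the residues $a/b$, $(a,b)\in\Gamma$, are distinct and form a bi--Sidon subset of $\F_p^*$.
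\end{lemma}
\begin{proof}
Let $x_i=a_i/b_i$ with $(a_i,b_i)\in\Gamma$. After clearing denominators, each of $x_1-x_2$, $x_1x_2-x_3x_4$ and $x_1+x_2-x_3-x_4$ becomes an integer of absolute value less than $2X^4=p$. So we may work in $\mathbb Q$, where the fractions are clearly distinct.

If $x_1x_2=x_3x_4$, then $\{a_1,a_2\}=\{a_3,a_4\}$ and $\{b_1,b_2\}=\{b_3,b_4\}$ by unique factorization. Either the solution is trivial or its four edges form a $4$--cycle.

Let $x_1+x_2=x_3+x_4$. No prime can occur exactly once among the denominators. If all four denominators are equal, then the solution is trivial by (3). Otherwise they form two pairs, and up to symmetry there are two cases. If $b_1=b_3\ne b_2=b_4$, then $b_1$ divides $a_1-a_3$. So $a_1=a_3$ and the solution is trivial. If $b_1=b_2\ne b_3=b_4$, then $b_1$ divides $a_1+a_2$. Since $b_1<a_1+a_2<3b_1$, we get $a_1+a_2=2b_1$, contrary to (1).
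\end{proof}

The gain over random selection comes from the fact that a single parabola enforces (2) and (3) together. For condition (2) alone, a similar random colouring is used in \cite{FKP}.

\begin{lemma}\label{l:select}
Let $\Gamma\subseteq P\times P$ consist of $e\ge1$ pairs $(a,b)$ with $a\ne b$. Regard $\Gamma$ as a bipartite graph on two copies of $P$, and let $w$ be the sum of the squares of all its degrees. Then $\{a/b~:~(a,b)\in\Gamma\}$ has a bi--Sidon subset of size $\gg e^{3/2}w^{-1/2}$.
\end{lemma}
\begin{proof}
Taking the more frequent sign of $a-b$ and a random partition $P=P'\sqcup P''$, we find $\Gamma_1\subseteq\Gamma\cap(P'\times P'')$ which satisfies (1) and has at least $e/8$ edges. Note that $w\ge 2e$, and choose a prime $\ell$ between $8(w/e)^{1/2}$ and $16(w/e)^{1/2}$. Let $(X_0,\phi)$ be given by Lemma \ref{l:hash} for $P'$. Independently, let $\psi:P''\to\F_\ell^2$ be a uniformly random map. Keep an edge $(a,b)\in\Gamma_1$ if

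(i) $\phi(a)-\psi(b)\in\Pi_0$;

(ii) $a\in X_0$, no other edge $(a',b)\in\Gamma_1$ has $\phi(a')=\phi(a)$, and no other edge $(a,b')\in\Gamma_1$ has $\psi(b')=\psi(b)$.

\noindent Event (ii) is determined by $(X_0,\phi)$ and the differences $\psi(b')-\psi(b)$. Given these, $\psi(b)$ is uniform and (i) has probability $1/\ell$. So the expected number of kept edges is at least
$$
\frac1\ell\sum_{(a,b)\in\Gamma_1}\left(\frac14-\frac{\deg a+\deg b}{\ell^2}\right)\ge\frac1\ell\left(\frac e{32}-\frac w{\ell^2}\right)\ge\frac e{64\ell}\gg\frac{e^{3/2}}{w^{1/2}}\,.
$$

A $4$--cycle of kept edges on the vertices $a,a',b,b'$ gives the relation
$$
(\phi(a)-\psi(b))+(\phi(a')-\psi(b'))=(\phi(a)-\psi(b'))+(\phi(a')-\psi(b))
$$
in the Sidon set $\Pi_0$. Hence $\phi(a)=\phi(a')$ or $\psi(b)=\psi(b')$, which (ii) forbids. Next, let $(a_i,b)$ be kept edges with $a_1+a_2=a_3+a_4$. The points $\phi(a_i)$ lie on $\Pi_0+\psi(b)$ and satisfy the same equation. So $\{\phi(a_1),\phi(a_2)\}=\{\phi(a_3),\phi(a_4)\}$, and (ii) gives $\{a_1,a_2\}=\{a_3,a_4\}$. Thus Lemma \ref{l:farey} applies to the kept edges.
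\end{proof}

\noindent{\sc Proof of Theorem \ref{t:large}.}
For $\la\in\F_p^*$ put
$$
\Gamma_\la=\{(a,b)\in P\times P~:~a\ne b,~\la a/b\in A\}\,,
$$
and let $e_\la,w_\la$ be its parameters as in Lemma \ref{l:select}. Dilation preserves bi--Sidon sets, so
\begin{equation}\label{f:ew}
e_\la^3\ll\s(A)^2\,w_\la\qquad\mbox{for all }\la\,.
\end{equation}
The mean of $e_\la$ is $\alpha N(N-1)$. In particular, $m:=\max_\la e_\la\ge N$.

Let us count ordered pairs of distinct edges $(a,b),(a',b)\in\Gamma_\la$, over all $\la$. The element $x=\la a/b$ lies in $A$, and $(a',a)\in\Gamma_x$. The data $x,(a',a),b$ determine $\la$, so there are at most $|A|mN$ such pairs. The same holds for edges with a common first coordinate. Therefore the mean of $w_\la$ is at most $2\alpha N(N+m)\le4\alpha Nm$. Averaging (\ref{f:ew}) and using convexity, we get
$$
\s(A)^2\gg\alpha^2N^5/m\,.
$$
On the other hand, we always have $w_\la\le2Ne_\la$. Taking $e_\la=m$ in (\ref{f:ew}) gives
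$$
\s(A)^2\gg m^2/N\,.
$$
Multiplying the square of the first bound by the second, we obtain $\s(A)^6\gg\alpha^4N^9$.
\hfill$\Box$

\bigskip

\noindent{\sc Proof of (\ref{f:lower}).}
Remove $0$ from $A$ and put $n=|A|$. Suppose first that $n\le p^{11/12}$. Lemma \ref{l:energy}, applied to the larger part in Proposition \ref{p:BW}, gives
$$
\s(A)\gg\min\{n^{5/12},(np)^{1/6}\}\ge n^{23/66}\,.
$$
If $n>p^{11/12}$, then Theorem \ref{t:large} gives
$$
\s(A)\gg n^{2/3}p^{-7/24}(\log p)^{-3/2}\gg n^{23/66}(\log n)^{-3/2}\,.
$$
Since $23/66=1/3+1/66$, we have (\ref{f:lower}) in both cases.
\hfill$\Box$

\section{The proof of Theorem \ref{t:random} and further remarks}\label{sec:upper}

Put $k=\lceil p^{1/3}\rceil$ and $\eps=1/400$. Every large set has many solutions of each Sidon equation, but Theorem \ref{t:cont} needs solutions which are evenly spread over the pairs of elements. We show that popular values are the only obstacle. The greedy construction follows the balanced supersaturation method of Morris and Saxton \cite{MS}.

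\begin{lemma}\label{l:spread}
Let $V\subseteq\F_p^*$, $v=|V|\ge p^{3/5}$ and $\tau=4kv^2/p$. Suppose that $\E^\circ_{>\tau}(V)\le\eps v^4/p$ for some $\circ\in\{+,\times\}$. Then there is a nonempty $4$--uniform hypergraph $\mathcal H$ on $V$ which satisfies (\ref{f:deg}) with $K=2000$, and in which every bi--Sidon subset of $V$ is independent.
\end{lemma}
\begin{proof}
Write the group in question additively. Its order is at most $p$. The edges will be sets of four distinct elements $x,y,z,w$ with $x+y=z+w$. Put $m=\eps v^4/p$. Call a vertex {\it full} if it lies in at least $16m/v$ edges, and call a pair of distinct vertices {\it full} if it lies in at least $\tau$ edges. Starting with no edges, we claim that while $e(\mathcal H)<m$ one can add a new edge with no full vertex and no full pair.

Indeed, there are at most $v/4$ full vertices and at most $12m/\tau=3\eps v^2/k$ full ordered pairs. Let $Q$ be the set of ordered pairs of distinct vertices which are not full and contain no full vertex. Then $|Q|\ge v^2/2$. By the Cauchy--Schwarz inequality, the equation
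$$
x+y=z+w\,,\qquad (x,y),(z,w)\in Q\,,
$$
has at least $v^4/(4p)=100m$ solutions. At most $2v^2\le m$ of them have a repeated entry, and at most $24m$ give an edge which is already present. The number of solutions in which one of the pairs $(x,z),(x,w),(y,z),(y,w)$ is full is at most
$$
4\sum_{(x,z)\ {\rm full}}r_V^\circ(x-z)\le4\left(\frac{12m}\tau\cdot\tau+\E^\circ_{>\tau}(V)\right)\le52m\,.
$$
So some solution is left, and the claim follows.

When the process stops, we have $e(\mathcal H)\ge m$ and
$$
\Delta_1(\mathcal H)\le\frac{17m}v\,,\qquad\Delta_2(\mathcal H)\le\tau+1\le\frac5\eps\cdot\frac kv\cdot\frac mv\,.
$$
Finally, $\Delta_4(\mathcal H)\le\Delta_3(\mathcal H)\le3$, while
$$
\left(\frac kv\right)^2\frac mv\ge\left(\frac kv\right)^3\frac mv=\frac{\eps k^3}p\ge\eps\,.
$$
These bounds give (\ref{f:deg}).
\end{proof}

\begin{proposition}\label{p:cont}
There is a family $\mathcal U$ of at most $\exp(O(p^{1/3}\log^2p))$ subsets of $\F_p^*$, each of size $\lesssim p^{31/48}$, such that every bi--Sidon subset of $\F_p^*$ is contained in a member of $\mathcal U$.
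\end{proposition}
\begin{proof}
Put $u_0=p^{31/48}(\log p)^{c_1}$, where $c_1$ is a large absolute constant. Let $U\subseteq\F_p^*$ and $u=|U|\ge u_0$. The number $\tau'=ku^2/p$ satisfies
$$
\tau'^3\ge u^6p^{-2}\ge u^4p^{-9/10}\qquad\mbox{and}\qquad\tau'\ge p^{5/8}(\log p)^{2c_1}\,.
$$
Apply Theorem \ref{t:popular} to $U$ and $\tau'$, and let $V$ be the larger part. Then $v=|V|\ge u/2$ and $\tau'\le4kv^2/p$. If $c_1$ is large enough, then for the corresponding operation
$$
\E^\circ_{>\tau'}(V)\le\frac{\eps u^4}{16p}\le\frac{\eps v^4}p\,.
$$
So Lemma \ref{l:spread} and Theorem \ref{t:cont} apply to $V$. For each $U$ fix the set $V$ and the resulting map $f$. Every bi--Sidon set $S$ then has a subset $T$ with $|T|\le3k$ and
$$
S\cap U\subseteq T\cup U'\,,\qquad U':=(U\setminus V)\cup f(T)\,.
$$
Here $U'$ depends only on $U$ and $T$, and $|U'|\le(1-\delta/2)|U|$ with an absolute $\delta>0$.

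Start with $U=\F_p^*$ and repeat this step until $|U|<u_0$. This takes at most $J=O(\log p)$ steps. The set $S$ lies in the union of the last $U$ and of all the sets $T$, and this union has at most $u_0+3kJ\le2u_0$ elements. It is determined by the sequence of the sets $T$, for which there are at most $p^{3kJ}$ possibilities.
\end{proof}

\noindent{\sc Proof of Theorem \ref{t:random} and of (\ref{f:upper}).}
Put $\rho=p^{-5/16}$. Each $U\in\mathcal U$ has $\rho|U|\lesssim p^{1/3}$. Let $s=\lceil p^{1/3}(\log p)^{c_2}\rceil$, where $c_2\ge3$ is a large absolute constant. The probability that $|A\cap U|\ge s$ is at most
$$
\binom{|U|}s\rho^s\le\left(\frac{3\rho|U|}s\right)^s\le\exp(-s)\,.
$$
Since $|\mathcal U|\exp(-s)=o(1)$, we have $\s(A)<s$ with probability $1-o(1)$. This is Theorem \ref{t:random}.

Given a large $n$, choose a prime $p$ with $2n\le p^{11/16}\le4n$. With probability $1-o(1)$ the random set also has at least $n$ elements. Any $n$ of them form a set satisfying (\ref{f:upper}), because $p^{1/3}\ll n^{16/33}$ and $16/33=1/2-1/66$.
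\hfill$\Box$

\bigskip

The bound (\ref{f:lower}) does not depend on Theorem \ref{t:ST}. For $n\le p^{5/8}$ it follows from Theorem \ref{t:PZ}. For larger $n$ one can use the elementary inequality $\sum_{\la,t}(\nu_{A,A}-n^2/p)^2\le pn^2$. Then (\ref{f:T}) with $\Delta=2n^2/p$ gives $T(A)\ll n^5/p+pn^2$. The term $n^{11/4}$ in Proposition \ref{p:BW} is replaced by $n^2p^{1/2}\le n^{14/5}$, which is still sufficient.

We do not know the exact exponent in Theorem \ref{t:main}, nor whether $\s(\F_p)=p^{1/2-o(1)}$. We also leave open whether $\s(A)\ge|A|^{1/2-o(1)}$ for $A\subset\R$. By (\ref{f:upper}), a proof of this bound must use some property of $\R$ which fails for subsets of $\F_p$ of size $p^{11/16}$.

\section{Appendix}

Here we prove Theorem \ref{t:KP}. The examples of \cite{BW} and \cite{Sh} multiply a geometric progression by a dense subset of an interval. We take for this subset a product of two sets of primes, as in the examples of \cite{RW} and \cite{JM}.

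Let $K\ge1$ and $u\ge v\ge2$ be integers. Let $P_2$ consist of the first $v$ odd primes and $P_1$ of the next $u$ primes. Put
$$
A=\{2^iq_1q_2~:~1\le i\le K,~q_1\in P_1,~q_2\in P_2\}\,,\qquad|A|=Kuv\,.
$$
The set $A$ is covered by $K$ dilates of an interval of integers of length $O(uv\log^2u)$. Counting $h$--fold sums in each dilate, we see that an additive $B_h$ subset of $A$ has size
\begin{equation}\label{f:add}
\ll K(uv)^{1/h}\log u\,.
\end{equation}

\begin{lemma}\label{l:mult}
A multiplicative $B_h$ subset of $A$ has size $\ll u+(uv)^{1/2}(vK)^{1/h}$ if $h$ is even, and size $\ll u+(uv)^{(h+1)/(2h)}K^{1/h}$ if $h$ is odd.
\end{lemma}
\begin{proof}
Let the subset have $s\ge8hu$ elements. Regard its element $2^iq_1q_2$ as an edge $q_1q_2$ of a bipartite multigraph. Repeatedly delete vertices of $P_1$ of degree less than $s/(4u)$ and vertices of $P_2$ of degree less than $s/(4v)$. At least $s/2$ edges survive. Choosing edges one by one, we see that the number of walks $x_1,\dots,x_h$ along distinct edges, starting in $P_2$, is
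$$
\gg s^hu^{-\lfloor h/2\rfloor}v^{-\lfloor(h-1)/2\rfloor}\,.
$$

The alternating product $x_1x_2^{-1}x_3\cdots$ is determined by the two ends of the walk and a power $2^i$ with $|i|\le hK$. So it takes $O(Kv^2)$ values for even $h$ and $O(Kuv)$ values for odd $h$. If two walks have the same value, then clearing denominators gives two equal products of $h$ elements. The edges of each walk are distinct, so the $B_h$ property implies that the two walks have the same set of edges. Hence each value arises from at most $h!$ walks. Comparing the two counts gives the lemma.
\end{proof}

Let $t$ be a large integer. For odd $h$ take $u=v=K=t$. Then $|A|=t^3$, and the bounds in (\ref{f:add}) and Lemma \ref{l:mult} are $O(t^{1+2/h}\log t)$. For even $h$ take
$$
u=t^{h^2+2h-2}\,,\qquad v=t^{h^2-2h+2}\,,\qquad K=t^{h^2-2}\,.
$$
Then $|A|=t^{3h^2-2}$, and both bounds are $O(t^{h^2+2h-2}\log t)$. Theorem \ref{t:KP} follows.

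\end{document}
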